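\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Inner bi-Lipschitz types of real algebraic surfaces]
{Semialgebraic surfaces with even links\\ are inner bi-Lipschitz equivalent\\ to real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\R^m$ be a closed semialgebraic set of dimension at most two.
Call $X$ even if all its links, including the link at infinity, have even
Euler characteristic. This condition characterises the topological types of
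real algebraic sets of dimension at most two.

We consider the corresponding realisation problem for the inner metric, and
prove that no further condition is needed: every even $X$ is inner
bi-Lipschitz homeomorphic to a real algebraic set. In particular, whether a
H\"older complex comes from a real algebraic germ does not depend on its
exponents. The analogous statement for the outer metric is false.
\end{abstract}

\maketitle

\section{Introduction.}

D. Sullivan \cite{S} discovered that the link of a point in a real algebraic
set has even Euler characteristic. S. Akbulut and H. King (see \cite{AK2}),
and R. Benedetti and M. Ded\`o \cite{BD}, proved the converse in dimension
two: a compact polyhedron of dimension at most two with this property is
homeomorphic to a real algebraic set. Further obstructions appear from
dimension three onwards (\cite{AK2,MP}).

The metric classification of surfaces is finer. L. Birbrair \cite{B} showed
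that a semialgebraic surface germ is determined, up to inner bi-Lipschitz
homeomorphism, by a {\em H\"older complex}, that is, by its link together with
a rational exponent $\beta\ge1$ on each edge. Birbrair and M. Sobolevsky
\cite{BS} realised every H\"older complex by a {\em semialgebraic} germ. For
the global classification, see A. Fernandes and J. E. Sampaio \cite{FS}.

These results do not say which metric types are {\em algebraic}. The Zariski
closure of a semialgebraic model usually has additional sheets, while the
topological constructions do not control the exponents. Moreover, algebraic
sets do impose restrictions on exponents when the outer metric is used
(Example \ref{outer}). We solve the problem for the inner metric.

By a {\em surface} we mean a closed semialgebraic subset of some $\R^m$ of
dimension at most two, not necessarily connected or of pure dimension. A
surface is {\em even} if its link at every point, and its intersection with a
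large sphere, have even Euler characteristic. A homeomorphism is {\em inner
bi-Lipschitz} if, for some $L\ge1$, it multiplies the length of every path by
a factor between $1/L$ and $L$.

\vspace{3mm}
\noindent{\bf Main Theorem.} {\em A surface $X$ is inner bi-Lipschitz
homeomorphic to a real algebraic set if and only if it is even. If $X$ is a
topological $2$-manifold without boundary outside a finite set, then the
algebraic set can be chosen with finitely many singular points.}
\vspace{3mm}

For germs we obtain the following criterion.

\begin{thm}\label{germs}
A surface germ is inner bi-Lipschitz homeomorphic to a real algebraic germ if
and only if its link is a graph of even Euler characteristic all of whose
vertices have even valence.
\end{thm}

Together with \cite{BS}, this says that on such a graph every choice of
rational exponents $\ge1$ occurs algebraically.

We follow the method of Akbulut and King \cite{AK1,AK2}: we build a smooth
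surface with a system of circles, make it algebraic, and collapse the circles.
To control the metric we add one circle for each corner of a triangulation,
placed so that {\em both} of its sides lie in that corner. Each corner is then
pressed into a horn-neighbourhood of an axis, and its width is set by the
order of vanishing of a single function along its own circle.

In \S2 we show that a triangulation and its corner exponents determine the
inner metric. In \S3 we give two examples. The system of circles is built in
\S4, and the algebraic tools are collected in \S5. In \S6 we reduce the
problem to a statement on weighted complexes, which is proved in \S7.

\section{Corner exponents.}

We write $f\lesssim g$ if $f\le cg$ for a constant $c$, and $f\asymp g$ if
$f\lesssim g\lesssim f$. For standard facts on semialgebraic sets and regular
functions we refer to \cite{BCR}. For $\beta\ge1$ put
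$$
T_\beta:=\{(x,y)\in\R^2 \mid 0\le x\le1,\ 0\le y\le x^\beta\}.
$$

\begin{thm}[Birbrair \cite{B}]\label{birbrair}
Let $(T,v)$ be a surface germ whose link is a closed interval. Then there are
a rational number $\beta\ge1$ and a semialgebraic inner bi-Lipschitz
homeomorphism $(T,v)\to(T_\beta,0)$.
\end{thm}

The two boundary arcs of $T$ are its {\em sides}. The inner and the Euclidean
distance to $v$ are comparable near $v$. Hence, if $p$ tends to $v$ along one
side, the inner distance in $T$ satisfies
\begin{equation}\label{width}
\operatorname{dist}_T(p,\ \text{the other side})\asymp|p-v|^\beta .
\end{equation}
In particular $\beta$ is unique.

\begin{defn}
A {\em smooth triangulation} of a compact surface $X$ is a homeomorphism
$|K|\to X$, with $K$ a finite simplicial complex, which maps each open simplex
onto a smooth semialgebraic submanifold. A {\em corner} is a pair $(v,T)$,
where $T$ is a closed triangle and $v$ is a vertex of $T$. Its {\em exponent}
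$\beta(v,T)$ is the number given by Theorem \ref{birbrair} for the image of
$T$ at the image of $v$.
\end{defn}

Every compact surface has a semialgebraic triangulation which is an analytic
embedding on each open simplex (\cite{H}). Such a triangulation is smooth, and
so is its barycentric subdivision.

The next proposition is a global form of Birbrair's classification.

\begin{prop}\label{compare}
Let $X$, $X'$ be compact surfaces with smooth triangulations by the same
complex $K$. If corresponding corners have equal exponents, then there is an
inner bi-Lipschitz homeomorphism $X\to X'$ which respects the simplices.
\end{prop}

\begin{proof}
We first normalise the chart $h:(T,v)\to(T_\beta,0)$ at a corner. Put
$$
r_0(x):=|h^{-1}(x,0)-v|,\qquad r_1(x):=|h^{-1}(x,x^\beta)-v|.
$$
These functions are semialgebraic and comparable to $x$, so their derivatives
have positive limits at $0$. Also $|r_0-r_1|\lesssim x^\beta$. In the
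coordinates $x$ and $s=y/x^\beta$, the metric of $T_\beta$ is comparable to
$dx^2+x^{2\beta}ds^2$. For this metric the map
$$
(x,s)\mapsto\big((1-s)r_0(x)+sr_1(x),\ s\big)
$$
is bi-Lipschitz near $x=0$: in orthonormal frames its differential is
triangular and bounded, with diagonal entries bounded away from zero. After
composing $h$ with it, we may assume that on both sides $x$ is the distance to
$v$. We do the same in $X'$.

For each edge choose an inner bi-Lipschitz homeomorphism onto the
corresponding edge of $X'$ which, near each end, preserves the distance to
that end. For small $\epsilon$, the maps $h'^{-1}\circ h$ on the corner pieces
$\{x\le\epsilon\}$ agree with these edge maps.

Let $T_0$ be the closure of what remains of a triangle $T$ when its three
corner pieces are removed. It is a closed topological disc. With its inner
metric it is a Lipschitz manifold with boundary. This is clear at interior
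points, and along the three cuts it follows from the charts $h$. At a point of
an open edge, the two sides of the germ of $T$ have opposite tangent
directions, so Theorem \ref{birbrair} applies with $\beta=1$ by \eqref{width}.

Homeomorphic compact Lipschitz $2$-manifolds are bi-Lipschitz homeomorphic
(\cite{TV}). So we may identify $T_0$ and $T_0'$ with the round disc. The
bi-Lipschitz map $\partial T_0\to\partial T_0'$ defined above then extends
radially.

We have obtained a homeomorphism $X\to X'$ which is inner bi-Lipschitz on each
of finitely many closed semialgebraic pieces. Each piece is a finite union of
closed sets on which the inner and outer metrics are equivalent (\cite{K}).
Thus the homeomorphism and its inverse are Lipschitz on the members of finite
closed covers. It follows that they increase lengths by a bounded factor.
\end{proof}

\section{Main problem and examples.}

\noindent{\bf Main Problem.} {\em Let $X$ be a surface homeomorphic to a real
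algebraic set. Is $X$ inner bi-Lipschitz homeomorphic to a real algebraic
set?}
\vspace{3mm}

The first example indicates the kind of model one should look for.

\begin{example}
The Zariski closure of the horn $\{x^2+y^2=t^4,\ t\ge0\}$ contains a second
horn. On the other hand, the algebraic set
$$
\{(t,a,b)\in\R\times\C^2 \mid |a|^2=t^4,\ |b|^2=t^7,\ b^2=t^5a\}
$$
has no points with $t<0$, and its slice at a small $t>0$ is a single circle of
length comparable to $t^2$. Its germ at the origin is inner bi-Lipschitz
homeomorphic to one horn. It winds twice around the original horn, the two
sheets being separated by the much smaller coordinate $b$.
\end{example}

The second example shows that the inner metric cannot be replaced by the outer
one, even in dimension one.

\begin{example}\label{outer}
Let $X=\{y(y-x^2)=0,\ x\ge0\}$. Its germ at $0$ is homeomorphic to a line, and
its two half-branches have order of contact $2$. This order is an outer
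bi-Lipschitz invariant (\cite{BF}).

An algebraic curve germ with exactly two half-branches is the image of an
injective analytic arc $\gamma$. If the half-branches are tangent, we may
assume that the first coordinate of $\gamma(s)$ is $s^{2k}$ and that the
others have higher order. Then $|\gamma(s)-\gamma(-s)|\asymp|s|^j$ with $j$
odd, and the order of contact is $j/2k\ne2$. Hence $(X,0)$ is not outer
bi-Lipschitz homeomorphic to an algebraic germ.
\end{example}

\section{A surface with a system of circles.}

\begin{defn}
A finite simplicial complex $K$ of dimension at most two is {\em prepared} if
\begin{enumerate}
\item each edge $e$ lies in an even number $2n_e\ge0$ of triangles;
\item the set of edges is partitioned into simple cycles $Z$, on each of which
the parity of $n_e$ is constant.
\end{enumerate}
\end{defn}

\begin{lem}\label{prepared}
If $|K|$ is even, then the barycentric subdivision of $K$ can be prepared.
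\end{lem}

\begin{proof}
We work in the subdivision. At an interior point of an edge lying in $j$
triangles, the link has Euler characteristic $2-j$. This gives (1).

The number of triangles at a vertex $v$ is $\sum_{e\ni v}n_e$, and in a
barycentric subdivision this number is even. So an even number of edges at $v$
have $n_e$ odd. The Euler characteristic of the link of $v$ is
$\sum_{e\ni v}(1-n_e)$, so an even number of edges at $v$ have $n_e$ even.
Each of the two classes of edges therefore forms a graph with even valences,
and such a graph is an edge-disjoint union of simple cycles.
\end{proof}

Let $K$ be prepared. We construct a closed surface $S$ in three steps.

\vspace{2mm}
\noindent{\em Step 1.} Cut off the corners of each triangle. This gives a
hexagon with three long sides and three short sides. For each edge $e$, group
the $2n_e$ long sides over $e$ into pairs, and glue each pair by means of the
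identification with $e$. The result is a compact $2$-manifold whose boundary
is the union of the short sides. It contains $n_e$ disjoint arcs over $e$,
which we call {\em seams}. Let $\Sigma_v$ be the part of the boundary lying
over the vertex $v$. If $\Sigma_v$ is empty, nothing is done at $v$ in the
next two steps.

\vspace{2mm}
\noindent{\em Step 2.} Let $Z$ be a cycle of the partition which passes
through $v$ along the edges $e$ and $e'$. The seams over $e$ and $e'$ have
$n_e+n_{e'}$ end points in $\Sigma_v$. This number is even; we mark these
points and match them in pairs arbitrarily. In addition, we mark two points in
the interior of every short side and match them with each other.

Cut $\Sigma_v$ into closed intervals, each with exactly one marked point,
lying in its interior. Glue the intervals in pairs so that matched points are
identified. Doing this for all $v$ gives a closed $2$-manifold. The image of
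$\Sigma_v$ is a graph, whose vertices are the classes of the cut points.

We can arrange that this graph has only one vertex. Indeed, suppose that two
cut points lie in different classes. The sectors around each class form a
cycle. Replacing each of the two points by a new interval opens both cycles
into chains. Gluing the two new intervals together joins the chains into one
cycle. The other classes are not affected, so the number of classes drops by
one.

\vspace{2mm}
\noindent{\em Step 3.} All edges of the graph are now loops, so its vertex has
even valence. Choose a smooth structure in which the graph is a union of
distinct lines near its vertex, is smooth elsewhere, and is crossed smoothly
and transversally by the matched seams. Blow up the vertex, that is, replace
it by the circle of tangent lines. For each corner $(v,T)$, blow up also the
point obtained from the two additional marked points of its short side.

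\vspace{2mm}
Let $S$ be the resulting surface. For a corner $c=(v,T)$, let $C_c$ be the
exceptional circle over its additional marked point. Let $D_v$ be the union of
the strict transform of the graph and the exceptional circle over its vertex.
Let $\Gamma$ be the union of the seams. Put $C=\bigcup C_c$ and
$D=\bigcup D_v$. The construction gives the following.

\begin{prop}\label{circles}
\begin{enumerate}
\item $C\cup D\cup\Gamma$ is a finite union of smoothly embedded circles which
meet transversally and have no triple points.
\item The components of its complement are the open hexagons, one for each
triangle of $K$.
\item The circles of $\Gamma$ are disjoint, and each lies over one cycle $Z$.
At each of its crossings with $D$, such a circle either passes to the next
edge of $Z$ or turns back over the same edge.
\item For $c=(v,T)$, the circle $C_c$ has a neighbourhood which is disjoint
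from $\Gamma$, and whose points outside $C_c\cup D_v$ all lie in the hexagon
of $T$, near its short side over $v$.
\end{enumerate}
\end{prop}

\section{Algebraic blowing down.}

An algebraic set is {\em projectively closed} if it is the zero set of a
polynomial whose highest degree form vanishes only at the origin. We use the
relative form of the Nash--Tognoli theorem.

\begin{thm}[Akbulut--King \cite{AK1,AK2}]\label{nash}
\begin{enumerate}
\item A closed smooth manifold, with finitely many closed submanifolds in
general position, is diffeomorphic to a nonsingular real algebraic set in such
a way that each submanifold corresponds to a nonsingular algebraic subset.
\item Every compact real algebraic set is biregularly isomorphic to a
projectively closed one.
\end{enumerate}
\end{thm}

The next lemma is their blowing-down construction. We include the proof
because we need the explicit formula.

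\begin{lem}\label{down}
Let $S\subset\R^m$ be projectively closed, let $\Lambda:S\to\R^k$ be regular,
and let $Q$ be a polynomial on $\R^k$. Put
$\Theta(x):=\big(\Lambda(x),\,Q(\Lambda(x))\,x\big)$. Then
$$
X':=\Theta(S)\cup\big(Q^{-1}(0)\times\{0\}\big)
$$
is algebraic, and $\Theta$ maps $\{Q\circ\Lambda\ne0\}$ biregularly onto
$X'\cap\{Q\ne0\}$.
\end{lem}

\begin{proof}
Let $S=P^{-1}(0)$, where $P$ has degree $d$ and its form of degree $d$
vanishes only at $0$. Write $\Lambda=\Lambda_1/q$ with $\Lambda_1$, $q$
polynomial and $q$ nowhere zero on $S$. Take $M$ larger than their degrees,
and consider the polynomial equations in $(y,w)$
$$
Q(y)^dP\Big(\frac{w}{Q(y)}\Big)=0,\qquad
Q(y)^M\Big(q\Big(\frac{w}{Q(y)}\Big)y-\Lambda_1\Big(\frac{w}{Q(y)}\Big)\Big)=0.
$$
Where $Q(y)\ne0$, they say that $x=w/Q(y)$ lies in $S$ and $y=\Lambda(x)$.
Where $Q(y)=0$, they say that $w=0$.
\end{proof}

We also need two elementary facts on regular maps.

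\begin{lem}\label{extend}
Let $S$ be a nonsingular algebraic surface. Let $E_1,\dots,E_l\subset S$ be
nonsingular algebraic curves meeting transversally, without triple points.
Regular functions on the $E_i$ which agree at the crossings extend to a
regular function on $S$.
\end{lem}

\begin{proof}
Suppose that a regular function on $S$ has the required values on
$E_1,\dots,E_{i-1}$. Its error on $E_i$ vanishes at the crossings with these
curves. By transversality, the product $I$ of the ideals of
$E_1,\dots,E_{i-1}$ restricts onto the ideal of those crossings in the ring of
regular functions on $E_i$. So the error can be removed by adding an element
of $I$.
\end{proof}

\begin{lem}\label{approx}
Let $E$ be a compact nonsingular algebraic curve and $A\subset E$ a finite
set. Let $\tau:E\to S^1$ be a smooth map whose critical points are
non-degenerate and lie in $A$. Then $\tau$ can be approximated in the $C^2$
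topology by regular maps with the same values on $A$ and the same critical
points.
\end{lem}

\begin{proof}
Identify $S^1$ biregularly with $\R\cup\{\infty\}$ so that
$\infty\notin\tau(A)$. Then $\tau$ has finitely many poles, all simple. At a
pole $p$ take an affine function $\ell_p$ which vanishes at $p$ and is a local
coordinate on $E$ there. The function $\ell_p(x)/|x-p|^2$ has a simple pole at
$p$ and is regular elsewhere on $E$. So $\tau=\ell+g$, where $\ell$ is a
linear combination of these functions and $g$ is smooth.

Approximate $g$ in the $C^2$ topology by a polynomial $g_1$ with the same
$1$-jets on $A$. Then $\ell+g_1$ is a regular map to $S^1$ close to $\tau$.
The critical points of $\tau$ are still critical, and by non-degeneracy a
close approximation has no others.
\end{proof}

\section{Reductions of Main Problem.}

We shall deduce both theorems from the following statement.

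\begin{prop}\label{realise}
Let $K$ be a prepared complex, and let a rational number $\beta_c\ge1$ be
given for each corner $c$. Then there is a compact real algebraic set $X'$
with a smooth triangulation by $K$ in which each corner $c$ has exponent
$\beta_c$. If $n_e=1$ for all edges $e$, then $X'$ can be chosen nonsingular
outside the vertices.
\end{prop}

\noindent{\bf Statement.} Proposition \ref{realise} implies the Main Theorem
and Theorem \ref{germs}.

\begin{proof}
Let $X$ be compact. Necessity in the Main Theorem is Sullivan's theorem.
If $X$ is even, Lemma \ref{prepared} gives a smooth triangulation by a
prepared complex. We apply Proposition \ref{realise} to its corner exponents,
and then Proposition \ref{compare}. If $X$ is a $2$-manifold outside a finite
set, then it is even and every $n_e$ equals $1$.

Let $X$ be unbounded. After a translation in a larger Euclidean space we may
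assume $0\notin X$. Let $\iota(x)=x/|x|^2$ and $\hat X:=\iota(X)\cup\{0\}$.
The surface $\hat X$ is compact. It is even exactly when $X$ is, and it is
algebraic if $X$ is. This proves necessity.

If $X$ is even, the compact case gives an inner bi-Lipschitz homeomorphism $h$
from $\hat X$ onto a compact algebraic set $X'$, and we may assume $h(0)=0$.
Then $|h(x)|\asymp|x|$. Since $\iota$ multiplies the length element by
$|x|^{-2}$, the map $\iota\circ h\circ\iota$ is inner bi-Lipschitz from $X$
onto $\iota(X'\setminus\{0\})$. This set stays away from $0$, so the function
$|y|^{-2}$ is Lipschitz on it. The graph of this function is
$$
\{(y,w)\mid w|y|^2=1,\ wy\in X'\}.
$$
It is algebraic and biregularly isomorphic to $X'\setminus\{0\}$, so it is the
required model.

Finally, consider a germ. The conditions of Theorem \ref{germs} say that its
links at the base point and at all nearby points have even Euler
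characteristic. They are therefore necessary. If they hold, take a small
closed conic neighbourhood of the base point, and attach to its boundary a
cone with vertex in a new coordinate direction. This is a compact even surface
with the given germ, and the Main Theorem applies to it.
\end{proof}

\section{Proof of main results.}

It remains to prove Proposition \ref{realise}. Choose a positive integer $N$
such that every $N\beta_c$ is an integer, and a positive integer $B$ larger
than every $N\beta_c$. Choose distinct real numbers $a_v$, one for each vertex
$v$ of $K$.

\vspace{2mm}
\noindent{\em Step 1. The $1$-skeleton.} For each cycle $Z$, choose a
homeomorphism $Z\to S^1$, and let $z_v\in S^1$ correspond to the vertex
$v\in Z$. Take polynomials $p_Z$, $\nu_Z$ on $S^1$ such that $p_Z(z_v)=a_v$
and $\nu_Z$ vanishes exactly at the points $z_v$. Apply Lemma \ref{down} to
$S^1$, the map $(p_Z,\nu_Z)$, and the polynomial
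$t^2+\prod_{v\in Z}(a-a_v)^2$ in the variables $(a,t)$.

We get an injective regular map $\sigma_Z$ of $S^1$ onto an algebraic curve.
It is an embedding outside the $z_v$, and the curve meets the first coordinate
axis exactly at the points $y_v=(a_v,0)$, $v\in Z$. Put all these curves into
one Euclidean space, with a common first coordinate and separate blocks for
the remaining coordinates. Let $Y$ be their union, together with the points
$y_v$ for all vertices $v$. It is a compact algebraic set, smoothly
triangulated by the $1$-skeleton of $K$. By Theorem \ref{nash} (2) we may
re-embed it so that $Y\subset\R^k$ is projectively closed.

On $\R^k$ put $\rho(y):=\prod_v|y-y_v|^2$. By interpolation, choose a
polynomial $\pi$ with $\pi-a_v=O(\rho^B)$ near each $y_v$. Put
$$
Q_0(a,t):=\Big(t^2+\prod_v(a-a_v)^2\Big)^B,
$$
$$
\mu(y):=\big(\pi(y),\ \rho(y)^N,\ Q_0(\pi(y),\rho(y)^N)\,y\big).
$$
By Lemma \ref{down}, $Y':=\mu(Y)$ is algebraic. The map $\mu:Y\to Y'$ is a
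homeomorphism, biregular outside the vertices.

\vspace{2mm}
\noindent{\em Step 2. The attaching map.} Let $S$ be the surface of \S4. By
Theorem \ref{nash} we may assume that $S$ is a nonsingular projectively closed
algebraic set, and that all circles of $C\cup D\cup\Gamma$ are nonsingular
algebraic curves.

Let $E$ be a circle of $\Gamma$, lying over the cycle $Z$. By Proposition
\ref{circles} (3), there is a smooth map $\tau_E:E\to S^1$ which sends
$E\cap D_v$ to $z_v$, and sends each open seam over an edge $e$
diffeomorphically onto the open arc corresponding to $e$. We can take it with
non-degenerate critical points where $E$ turns back, and with no other
critical points. By Lemma \ref{approx} we can take $\tau_E$ regular.

Lemma \ref{extend} now gives a regular map $\lambda:S\to\R^k$ with
$$
\lambda=\sigma_Z\circ\tau_E\ \text{ on each }E,\qquad
\lambda=y_v\ \text{ on $D_v$ and on each }C_{(v,T)}.
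$$

\vspace{2mm}
\noindent{\em Step 3. The model.} Let $\psi_0\ge0$ be a polynomial whose zero
set in $S$ is $D\cup\Gamma$. For each corner $c$, let $\psi_c$ be the sum of
the squares of a set of generators of the ideal of $C_c$. Then
$\psi_c\asymp\operatorname{dist}(\cdot,C_c)^2$ on $S$. Define
\begin{equation}\label{functions}
r:=\rho\circ\lambda+\psi_0\prod_c\psi_c,\qquad
\varphi:=\psi_0^{B}\prod_c\psi_c^{N\beta_c}.
\end{equation}
The zero set of $r$ is $C\cup D$, and that of $\varphi$ is
$C\cup D\cup\Gamma$. Put
$$
\Lambda:=\big(\pi\circ\lambda,\ r^N,\ Q_0(\pi\circ\lambda,r^N)\,\lambda,\
\varphi\big).
$$
On $C\cup D\cup\Gamma$ we have $r=\rho\circ\lambda$, and hence
$\Lambda=(\mu\circ\lambda,0)$.

Let $Q$ be a polynomial with zero set $Y'\times\{0\}$. Then $Q\circ\Lambda$
vanishes exactly on $C\cup D\cup\Gamma$. By the \L ojasiewicz inequality, we
may replace $Q$ by a power so that
\begin{equation}\label{small}
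|Q\circ\Lambda|\lesssim r^B\quad\text{on }S.
\end{equation}
Let $\Theta$ and $X'$ be given by Lemma \ref{down} for these $\Lambda$ and
$Q$. Then $X'$ is a compact algebraic set, the union of $\Theta(S)$ and a copy
of $Y'$.

The map $\Theta$ embeds the open hexagons disjointly into $X'\setminus Y'$. It
maps each open seam homeomorphically onto the corresponding open edge of $Y'$.
It sends $D_v$ and all the $C_{(v,T)}$ to the point $o_v:=(a_v,0,\dots,0)$.

In particular $\Theta$ is constant on the exceptional circles, so it induces a
continuous map on each closed hexagon. This map collapses the three short
sides to three distinct points and is injective elsewhere. Its image is
therefore a closed disc bounded by the appropriate three edges of $Y'$. Thus
$X'$ is smoothly triangulated by $K$.

\vspace{2mm}
\noindent{\em Step 4. The exponents.} Fix a corner $c=(v,T)$, and write
$\beta=\beta_c$. Let $T'\subset X'$ be the closed triangle corresponding to
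$T$, and let $\beta'$ be its exponent at $o_v$. Denote by $t$ the second
coordinate, so that $t\circ\Theta=r^N$. We regard $\varphi$ also as a
coordinate on the ambient space of $X'$.

Let $U\subset S$ consist of the points of the open hexagon of $T$, and of its
open seams, which lie near the short side over $v$. By Proposition
\ref{circles} (4), $\psi_{c'}\asymp1$ on $U$ for every $c'\ne c$. Hence on $U$
\begin{equation}\label{upper}
\varphi\asymp\psi_0^B\psi_c^{N\beta}\lesssim(\psi_0\psi_c)^{N\beta}
\lesssim r^{N\beta}.
\end{equation}
Since $\rho\circ\lambda\le r$, we have $\pi\circ\lambda-a_v=O(r^B)$ on $U$,
and therefore also $Q_0(\pi\circ\lambda,r^N)=O(r^B)$. Together with
\eqref{small} and \eqref{upper}, this shows that on $T'$, near $o_v$, every
coordinate of $p-o_v$ other than $t$ is $O(t^\beta)$. That is, the corner lies
in a horn-neighbourhood of order $\beta$ of the $t$-axis through $o_v$. In
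particular $|p-o_v|\asymp t$.

By semialgebraic triviality, the slice of this corner at a small value $t>0$
is an arc joining the two sides. Its diameter is $O(t^\beta)$. The slices form
a semialgebraic family, so by the Cauchy--Crofton formula their lengths are
bounded by a constant times their diameters. By \eqref{width} we get
$\beta'\ge\beta$.

For the opposite inequality, take a short semialgebraic half-arc $\gamma$ in
$S$ which leaves $C_c$ transversally at a point outside $D$. Apart from its
end point it lies in $U$, again by Proposition \ref{circles} (4). Along
$\gamma$ we have $\psi_0\asymp1$. Since $\lambda=y_v$ on $C_c$, we also have
$\rho\circ\lambda\lesssim\psi_c$ there. Thus $r\asymp\psi_c$ along $\gamma$,
and
\begin{equation}\label{lower}
\varphi\asymp t^\beta\quad\text{on }\Theta(\gamma).
\end{equation}

The arc $\Theta(\gamma)$ separates the two sides of $T'$ near $o_v$, and
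$\varphi$ vanishes on both sides. Consider a path in $T'$ from a point of one
side, with $t=t_0$ small, to the other side. If its length is at least
$t_0/2$, then it is at least $t_0^\beta/2$. Otherwise $t\asymp t_0$ all along
the path, and the path meets $\Theta(\gamma)$. By \eqref{lower}, the
coordinate $\varphi$ then varies along it by at least a constant times
$t_0^\beta$. So $\beta'\le\beta$ by \eqref{width}. We conclude that
$\beta'=\beta_c$.

\vspace{2mm}
\noindent{\em Step 5. Isolated singularities.} Suppose that every $n_e$ is
$1$. Then no two seams have to be identified. We repeat the construction with
$Y$ equal to the finite set $\{y_v\}$, with $\lambda$ prescribed only on
$C\cup D$, and with $\psi_0$ vanishing exactly on $D$. Now $\Theta$ maps
$S\setminus(C\cup D)$ biregularly onto the complement of the vertices in $X'$.
So $X'$ is nonsingular outside the vertices, and the images of the seams and
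hexagons triangulate it smoothly by $K$.

In Step 4 only one point changes: $\varphi$ no longer vanishes on the sides.
But all $\psi_c$ are bounded away from zero on $\Gamma$, so on the sides
$\varphi\lesssim\psi_0^B\lesssim r^B=o(t^\beta)$. This suffices for the lower
bound.

\vspace{2mm}
Proposition \ref{realise} is proved. By \S6, the Main Theorem and Theorem
\ref{germs} follow, and the Main Problem has an affirmative answer. \qed

\begin{rem}
The proof relies on the fact that the inner metric of a two-dimensional corner
is determined by one number. It does not settle the Main Problem in dimension
three or more, nor does it characterise the outer bi-Lipschitz types of real
algebraic surfaces.
\end{rem}

\end{document}
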